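\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{oque}[thm]{Open Question}

\newcommand{\Sthree}{\mathbb{S}^3}
\DeclareMathOperator{\lk}{lk}

\title{Embedding 2-complexes in 3-space face by face\\ \Large An undecidable embedding problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that no algorithm decides whether a simply connected 2-complex can be mapped into 3-space
so that its 1-skeleton and each single face are embedded. In particular, it is undecidable whether a
graph can be drawn in 3-space so that all cycles from a given list are unknotted. We also prove that
simultaneous embeddability in 3-space is undecidable for a fixed number of 2-dimensional simplicial
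complexes.
\end{abstract}

\section{Introduction}

Embeddability of 2-complexes in 3-space admits combinatorial and algorithmic descriptions. Carmesin
\cite{Car2} proved that a simply connected simplicial complex embeds in the 3-sphere $\Sthree$ if and
only if it has a planar rotation system, and he used this to obtain an analogue of Kuratowski's
theorem \cite{Car1}. For arbitrary 2-complexes, embeddability in $\Sthree$ is decidable by a theorem
of Matou\v{s}ek, Sedgwick, Tancer and Wagner \cite{MSTW}, although it is NP-hard \cite{dMRST}. In
this paper we show that no such description exists once the faces are embedded separately and may
pass through each other.

\vspace{.3cm}

A \emph{complex} is a graph, its \emph{1-skeleton}, together with a family of cycles, its
\emph{faces}. We think of each face as being filled by a disc. A \emph{facewise embedding} of a
complex is a piecewise linear map into $\Sthree$ that is injective on the 1-skeleton and on each
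closed face. So a complex has a facewise embedding if and only if its 1-skeleton has an embedding in
which every face is an unknot.

\begin{thm}\label{main}
There is no algorithm that decides whether a given complex has a facewise embedding. This remains
true for simply connected complexes whose faces have at most 16 edges.
\end{thm}

If every cycle of a graph is a face, then the facewise embeddings are the \emph{knotless} embeddings
of that graph. Graphs with a knotless embedding are closed under taking minors. By the theory of
Robertson and Seymour \cite{RS13,RS20}, they are therefore characterised by finitely many excluded
minors and can be recognised in polynomial time. This is a standard example of a non-constructive
proof of decidability, due to Fellows and Langston \cite{FL}. Theorem~\ref{main} shows that the
situation changes completely when we pass from graphs to 2-complexes.

\begin{cor}\label{no_kuratowski}
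The complexes without a facewise embedding are not recursively enumerable. In particular, they are
not characterised by any effectively listed family of obstructions, finite or infinite, under any
decidable containment relation. Moreover, the number of crossings needed in a diagram of the
1-skeleton of a facewise embedding is not bounded by any computable function of the size of the
complex.
\end{cor}

Our second theorem concerns ordinary embeddings of simplicial complexes. Let $C$ be a simplicial
complex that is the union of subcomplexes $C_1,\dots,C_k$. A \emph{simultaneous embedding} of
$C_1,\dots,C_k$ is a piecewise linear map from $C$ to $\Sthree$ that is injective on each $C_i$. For
$k=1$ its existence is decidable by \cite{MSTW}.

\begin{thm}\label{simultaneous}
There is a number $k$ such that no algorithm decides whether $k$ given 2-dimensional simplicial
complexes $C_1,\dots,C_k$ have a simultaneous embedding. This remains true if each $C_i$ is a
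disjoint union of discs.
\end{thm}

Embeddability is known to be undecidable in higher dimensions \cite{MTW}. We are not aware of an
earlier undecidable embedding problem in 3-space.

We reduce from Hilbert's tenth problem, and represent integers by linking numbers. This strategy was
proposed for embeddings in high dimensions by Filakovsk\'y, Wagner and Zhechev \cite{FWZ}. There the
difficulty is to force a linking number to be $\pm1$ rather than merely odd, see \cite{KS,Sko}. In our
setting we can do this with Nikkuni's refinement \cite{Nik} of the Conway--Gordon theorem \cite{CG}.

The closest earlier work is that of Taniyama and Yasuhara \cite{TY} on prescribing the knot types of
the cycles of a graph. Lemma~\ref{product} below is a signed form of their formula for the 4-cycle
with doubled edges (see also Foisy \cite{Foi}), and the idea behind Lemma~\ref{unknot} is taken from
their work too. Miller and Naimi \cite{MN} use that formula modulo 2 to detect graphs without knotless
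embeddings. On its own, the formula only forces a product of two linking numbers to vanish. Our new
ingredient is to leave some cycles unconstrained, so that two such products are forced to be equal.

We collect the results that we quote in Section~\ref{basics}. Sections~\ref{rings} and \ref{moves}
provide the two tools of the proof. In Section~\ref{construction} we turn a system of equations into
a complex, and in Section~\ref{realisation} we turn a solution into a facewise embedding, which
completes the proof of Theorem~\ref{main}. Theorem~\ref{simultaneous} is proved in
Section~\ref{sec_sim}. We end with the questions that our method leaves open.

\section{Basic definitions}\label{basics}

Here we fix our conventions and state the known theorems on which the proof rests.

Graphs are finite. They may have parallel edges but no loops.\footnote{Parallel edges are only a
convenience, as subdividing an edge does not affect the existence of a facewise embedding.} All
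embeddings, balls and isotopies are piecewise linear. We do not distinguish between an embedded graph
and its image. The linking number of two disjoint integral 1-cycles $A$ and $B$ is denoted by
$\lk(A,B)$. In any diagram it is the sum of the signs of the crossings at which $A$ passes under $B$,
and also of those at which $A$ passes over $B$.

By $a_2(K)$ we denote the coefficient of $z^2$ in the Conway polynomial of a knot $K$. It vanishes for
the unknot.

\begin{thm}[Polyak and Viro \cite{PV}]\label{PV}
Take a diagram of an oriented knot $K$ with a base point. Then $a_2(K)$ is the sum of
$\operatorname{sign}(c)\operatorname{sign}(d)$ over all pairs of crossings $(c,d)$ such that, starting
from the base point, we pass under $c$, over $d$, over $c$ and under $d$, in this order.
\end{thm}

\begin{thm}[Nikkuni \cite{Nik}]\label{nikkuni}
For every embedding of the complete graph $K_6$ in $\Sthree$,
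\[
\sum_{\{T,T'\}}\lk(T,T')^2=1+2\sum_{|\gamma|=6}a_2(\gamma)-2\sum_{|\gamma|=5}a_2(\gamma).
\]
Here $\{T,T'\}$ ranges over the ten pairs of disjoint triangles, and $\gamma$ ranges over the cycles
of the indicated length.
\end{thm}

Hence, if all cycles of length five and six are unknotted, then one pair of disjoint triangles has
linking number $\pm1$ and the other nine have linking number zero.

A \emph{$C_r$-move} \cite{Hab} is performed in a ball that meets a knot in $r+1$ parallel unknotted
arcs. It replaces these arcs by a certain tangle with the same ends. All we need to know about this
tangle is that it is \emph{Brunnian}: if any one of the $r+1$ strands is deleted, then the new tangle
is isotopic to the old one relative to the boundary of the ball.

\begin{thm}[Murakami and Nakanishi \cite{MuN}; Habiro \cite{Hab}]\label{habiro}
Every knot can be turned into the unknot by $C_2$-moves. Every knot $K$ with $a_2(K)=0$ can be turned
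into the unknot by $C_3$-moves.
\end{thm}

\begin{thm}[Matiyasevich \cite{Mat}]\label{H10}
No algorithm decides whether a polynomial with integer coefficients has an integer zero.
\end{thm}

\section{Rings}\label{rings}

In this section we introduce the subgraphs from which our complexes are built. We show that their
cycles detect products of linking numbers, and we describe standard embeddings for them.

A \emph{fan} is a sequence $(P_0,P_1)$ or $(P_0,P_1,P_2)$ of directed paths with a common starting
vertex and a common terminal vertex. A \emph{ring} $(F_1,F_2,F_3,F_4)$ consists of four
vertex-disjoint fans and four \emph{joining edges}, which lead from the terminal vertex of $F_j$ to
the starting vertex of $F_{j+1}$, with indices modulo 4. If we choose one path in each fan, then these
paths and the joining edges form an oriented cycle. We call it a \emph{round} of the ring. The round
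that uses the paths with indices $i,j,b,b'$ is denoted by $\gamma(i,j,b,b')$. For a fan $F=(P_0,P_1)$
we write $[F]$ for the 1-cycle $P_1-P_0$.

\begin{lem}\label{product}
Let $(F_1,F_2,F_3,F_4)$ be an embedded ring whose fans have two paths each. Then
\[
\sum_{i,j,b,b'\in\{0,1\}}(-1)^{i+j+b+b'}\,a_2\bigl(\gamma(i,j,b,b')\bigr)
=\lk([F_1],[F_3])\cdot\lk([F_2],[F_4]).
\]
\end{lem}

\begin{proof}
Fix one diagram of the ring and put the base point on the joining edge from $F_4$ to $F_1$. We expand
each of the 16 terms by Theorem~\ref{PV}.

A pair of crossings $(c,d)$ involves four passages. Suppose that some fan contains none of them. Then
changing the path chosen in that fan does not affect whether the pair is counted, but it changes the
sign $(-1)^{i+j+b+b'}$. So this pair contributes zero.

For the remaining pairs, the four passages lie in $F_1$, $F_2$, $F_3$ and $F_4$, in this order. Such a
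pair is counted precisely when $F_1$ passes under $F_3$ at $c$, and $F_2$ passes over $F_4$ at $d$.
Thus the sum is a product of a sum over $c$ and a sum over $d$. The first factor is the signed number
of crossings of $[F_1]$ under $[F_3]$, and the second is that of $[F_2]$ over $[F_4]$.
\end{proof}

We need three kinds of fans.
\begin{itemize}
\item A \emph{lens} is a fan $L=(P_0,P_1)$ whose two paths are internally disjoint. We identify it
with the oriented cycle $[L]$. A triangle is regarded as a lens in which $P_1$ is one of the edges.
\item A \emph{theta} is a fan $\theta=(P_0,P_1,P_2)$ of three parallel edges. For $i=1,2$ we denote
the lens $(P_0,P_i)$ by $\theta_i$.
\item A \emph{chain} is built from vertex-disjoint lenses $L_1,\dots,L_m$, each with a sign, by adding
an edge from the terminal vertex of each lens to the starting vertex of the next. We call these edges
joining edges as well. The chain is a fan $F$ of two paths. Its path with index 1 uses the path with
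index 1 in each positive lens and the path with index 0 in each negative lens. Its path with index 0
does the opposite. Thus $[F]=\pm L_1\pm\dots\pm L_m$.
\end{itemize}
From now on, the first two fans of every ring are thetas or chains, and the last two are lenses. We
write the latter as $B=(B_0,B_1)$ and $B'=(B_0',B_1')$.

\vspace{.3cm}

We now describe standard embeddings of such rings. Fix a 2-sphere $S$ in $\Sthree$ and an oriented
circle $O$ in $S$. Let $\Delta$ and $\Delta'$ be the two discs in $S$ bounded by $O$, and let
$I_1,I_2,I_3,I_4$ be disjoint arcs of $O$ in this cyclic order.

Let $\delta$ be an arc across $\Delta$ from $I_1$ to $I_3$. To \emph{twist $I_1$ by $n$ along
$\delta$}, we push a short piece of $I_1$ along $\delta$ until it runs next to $I_3$, and there we let
it spiral $n$ times around $I_3$. The arc $I_3$ is not moved. The new curve bounds the disc obtained
from $\Delta$ by narrowing it at $\delta$ and giving the neck $n$ full twists. In the same way we can
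twist $I_2$ around $I_4$ along arcs across $\Delta'$. Twists along disjoint arcs across $\Delta$ add
up, by an isotopy that does not interfere with the twists in $\Delta'$, and vice versa. This gives the
following.

\begin{obs}\label{twists}
Twist $O$ along finitely many disjoint arcs. If the twists in $\Delta$ sum to zero, or those in
$\Delta'$ do, then the result is an unknot. \qed
\end{obs}

Suppose that we are given a ring, together with an integer \emph{value} $n_1$ for each lens and two
integer values $n_1,n_2$ for each theta in its first two fans. The \emph{standard embedding} with
these values is defined as follows.

We put $B_1=I_3$ and $B_1'=I_4$. The paths $B_0$ and $B_0'$ are copies of these arcs with the same
ends, pushed off $S$ far enough to stay outside all spirals. The lenses or the theta of the first fan
are laid along disjoint subarcs of $I_1$. For each of them, $P_0$ is the subarc pushed off $S$. For
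$i\geq1$, the path $P_i$ is a slightly displaced copy of the subarc that is twisted by $n_i$ along an
arc of its own. We choose the sign of twisting so that $\lk(P_i-P_0,B)=n_i$. The second fan is treated
likewise, using $I_2$, $\Delta'$ and $B'$. The joining edges run along $O$.

If a round uses $B_0$, then its spirals around $I_3$ come undone, and similarly for $B_0'$. So every
round is isotopic to a twisted copy of $O$, and Observation~\ref{twists} implies the following.

\begin{obs}\label{three_corners}
In a standard embedding, every round that uses $B_0$ or $B_0'$ is an unknot. \qed
\end{obs}

In a standard embedding, each lens or theta of the first fan lies in a ball that meets $B$ in a single
arc, namely in a neighbourhood of a strip of $\Delta$. We call this ball, with the oriented arc and
the lens or theta in it, a \emph{bead}. Its type depends only on the values. A \emph{necklace} is an
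oriented unknot, its \emph{string}, with finitely many disjoint beads on it. A bead can be shrunk and
slid along the string, also through other beads. Hence a necklace is determined up to isotopy by the
values of its beads.

A trivial link of two components is a necklace with one bead of value $0$. An oriented Hopf link is a
necklace with one bead of value $\pm1$. If we keep only the lens $\theta_i$ in a bead with values
$n_1,n_2$, then we get a bead with value $n_i$.

Deleting the joining edges from a standard embedding leaves the split union of two necklaces with
strings $B$ and $B'$. Conversely, we have the following.

\begin{lem}\label{join}
Let $G$ be an embedded graph that contains a ring $R$ except for its joining edges. Suppose that this
part of $R$ lies in the interior of a ball $\Omega$ and is the split union of two necklaces: one with
string $B$ and beads from the first fan, and one with string $B'$ and beads from the second fan. Then
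we can add the joining edges to $G$, in the interior of $\Omega$, so that $R$ is isotopic to its
standard embedding with the values of these beads.

The same holds if the standard embedding is modified by twisting one of the joining edges.
\end{lem}

\begin{proof}
An isotopy of $\Sthree$ carries the two necklaces of the standard embedding to the given ones. It
carries the joining edges along. The closure of the complement of $\Omega$ is a ball that misses the
necklaces, so we can push the joining edges out of it. After a small perturbation their interiors are
disjoint from $G$.
\end{proof}

\section{Unknotting one face at a time}\label{moves}

The next lemma allows us to unknot one cycle of an embedded graph without disturbing the others.

\begin{lem}\label{unknot}
Let $\gamma$ be a cycle of an embedded graph $G$, contained in the interior of a ball $\Omega$. Let
$X$ be a set of three edges of $\gamma$; if $a_2(\gamma)=0$, we also allow $X$ to have four edges.
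Then we can reroute the edges of $X$ in the interior of $\Omega$ so that
\begin{enumerate}
\item $\gamma$ becomes an unknot; and
\item every subgraph of $G$ that does not contain all edges of $X$ is changed only by an isotopy of
$\Sthree$ supported in $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r=|X|-1$. By Theorem~\ref{habiro}, the knot $\gamma$ can be turned into the unknot by
$C_r$-moves. So it suffices to carry out one such move subject to the second condition.

The ball of the move is a regular neighbourhood of a star whose $r+1$ leaves are its only points on
$\gamma$. An isotopy of $\Sthree$ that maps $\gamma$ to itself does not change the knot type produced
by the move. By such isotopies we first slide the leaves along $\gamma$ until there is one in the
interior of each edge of $X$. Then we push the star into the interior of $\Omega$. Finally we perturb
it so that it misses the rest of $G$. Now a thin neighbourhood of the star meets $G$ only in one short
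arc of each edge of $X$, and we perform the move there.

A subgraph that misses an edge of $X$ misses one of the strands of the move. As the tangle is
Brunnian, such a subgraph is changed by an isotopy supported in the thin neighbourhood.
\end{proof}

\section{Constructing complexes from equations}\label{construction}

In this section we construct a complex whose facewise embeddings encode solutions of a given system of
equations. We first bring the equations into a convenient form.

A \emph{block system} is a finite system of equations in integer variables. The variables are
partitioned into \emph{blocks}. Each block has at most four variables. One of them, its \emph{unit},
is required to be equal to $1$. The equations are of two kinds:
\begin{itemize}
\item \emph{linear equations} $x=y$ or $x+y=z$, between distinct variables of one block;
\item \emph{quadratic equations} $x_1y_2=x_2y_1$, where $x_1,x_2$ lie in one block and $y_1,y_2$ lie
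in another block.
\end{itemize}
We require that each block is involved in at most seven equations, and that each variable other than
a unit occurs in some equation.

\begin{lem}\label{blocks}
No algorithm decides whether a block system has a solution.
\end{lem}

\begin{proof}
By introducing variables for intermediate results, we turn a polynomial equation into an equivalent
system of equations of the forms $x=1$, $x+y=z$ and $xy=z$. We replace every occurrence of a variable
by a copy of its own.

For an equation $x=1$ or $x+y=z$, we put its variables and a new unit into a block. It becomes a
linear equation. For an equation $xy=z$, we form two blocks $\{u,x,z\}$ and $\{u',y\}$ with units $u$
and $u'$, and we write it as $xy=zu'$.

Finally we list the copies of each original variable and equate consecutive copies $x$ and $x'$. If
they lie in the same block, this is a linear equation. Otherwise we use the quadratic equation
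$xu'=ux'$, where $u$ and $u'$ are the units of the blocks of $x$ and $x'$. Each block is involved in
at most $1+3\cdot2$ equations. So the lemma follows from Theorem~\ref{H10}.
\end{proof}

Given a block system $\Sigma$, we define a complex $C(\Sigma)$ in three steps.

\paragraph{Blocks.}
For each block $s$ we take two copies $K_s$ and $\hat K_s$ of $K_6$. All their cycles of length five
and six are faces. We fix two disjoint triangles $E_s$ and $B_s$ of $K_s$, and regard them as lenses.
By $b_s$ we denote the edge that forms the path with index 1 in $B_s$.

Each variable $x$ of $s$ gets a lens $L_x$. If $x$ is the unit, then $L_x=E_s$. Otherwise $L_x$
consists of two new parallel edges between two new vertices.

\paragraph{Multipliers.}
Let $q$ be a quadratic equation $x_1y_2=x_2y_1$, where $x_1,x_2$ are in the block $s$ and $y_1,y_2$
are in the block $s'$. We add two thetas $\theta^q$ and $\eta^q$ on new vertices. With four new
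joining edges we form the ring
\[
R_q=(\theta^q,\eta^q,B_s,B_{s'}).
\]
Its faces are the rounds $\gamma(i,j,b,b')$ with $i\neq j$. The rounds with $i=j$ are not faces.

\paragraph{Tests.}
Let $L_1,\dots,L_m,L$ be vertex-disjoint lenses outside $\hat K_s$. To \emph{test} an equation
\[
\pm\lk(L_1,L)\pm\dots\pm\lk(L_m,L)=0
\]
in the block $s$, we do the following for each of the ten pairs $\{T,T'\}$ of disjoint triangles of
$\hat K_s$. We form the chain $F$ of the lenses $L_1,\dots,L_m$ with the given signs, and then the
ring $(F,T,L,T')$. All joining edges are new. All 16 rounds of this ring are faces.

We test the following equations.
\begin{enumerate}
\item[(a)] In each block $s$, we test $\lk(U,U')=0$ for the nine pairs $\{U,U'\}$ of disjoint
triangles of $K_s$ other than $\{E_s,B_s\}$.
\item[(b)] For a linear equation $x=y$ of a block $s$, we test $\lk(L_x,B_s)-\lk(L_y,B_s)=0$ in $s$.
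For a linear equation $x+y=z$, we test $\lk(L_x,B_s)+\lk(L_y,B_s)-\lk(L_z,B_s)=0$ in $s$.
\item[(c)] For a quadratic equation $q$ as above and for $i=1,2$, we test
\[
\lk(\theta^q_i,B_s)-\lk(L_{x_i},B_s)=0\quad\text{in $s$},\qquad
\lk(\eta^q_i,B_{s'})-\lk(L_{y_i},B_{s'})=0\quad\text{in $s'$}.
\]
\end{enumerate}

This completes the definition of $C(\Sigma)$, which is clearly computable from $\Sigma$. A path of one
of our chains has at most six edges, since a chain has at most three lenses and at most one of them is
a triangle. Thus every face has at most $6+3\cdot2+4=16$ edges.

The choice of the faces of $R_q$ is explained by the next lemma.

\begin{lem}\label{hexagon}
Take any embedding of $R_q$, and put $u_i=\lk(\theta^q_i,B_s)$ and $v_i=\lk(\eta^q_i,B_{s'})$. Let
\[
D_{ij}=\sum_{b,b'\in\{0,1\}}(-1)^{b+b'}\,a_2\bigl(\gamma(i,j,b,b')\bigr).
\]
Then
\[
D_{01}-D_{21}+D_{20}-D_{10}+D_{12}-D_{02}=u_1v_2-u_2v_1.
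\]
\end{lem}

\begin{proof}
We apply Lemma~\ref{product} to the rings $(\theta^q_1,\eta^q_2,B_s,B_{s'})$ and
$(\theta^q_2,\eta^q_1,B_s,B_{s'})$. This gives
\begin{align*}
D_{00}-D_{10}-D_{02}+D_{12}&=u_1v_2,\\
D_{00}-D_{20}-D_{01}+D_{21}&=u_2v_1.
\end{align*}
Subtracting the second equation from the first eliminates $D_{00}$.
\end{proof}

\begin{lem}\label{necessary}
If $C(\Sigma)$ has a facewise embedding, then $\Sigma$ has a solution.
\end{lem}

\begin{proof}
In a facewise embedding, $a_2$ vanishes on every face. Consider an equation that is tested in a block
$s$. By Theorem~\ref{nikkuni}, some pair $\{T,T'\}$ of triangles of $\hat K_s$ has linking number
$\pm1$. Applying Lemma~\ref{product} to the ring of the test for this pair shows that the tested
equation holds.

By the tests (a) and Theorem~\ref{nikkuni} for $K_s$, the number $\varepsilon_s=\lk(E_s,B_s)$ is
$\pm1$. We give each variable $x$ of the block $s$ the integer value $\varepsilon_s\lk(L_x,B_s)$. Then
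the units are equal to $1$, and the linear equations hold by the tests (b).

Now let $q$ be a quadratic equation $x_1y_2=x_2y_1$ between the blocks $s$ and $s'$. By the tests (c),
the numbers in Lemma~\ref{hexagon} are $u_i=\varepsilon_sx_i$ and $v_i=\varepsilon_{s'}y_i$. All rounds
that occur on the left hand side in that lemma are faces. Hence $u_1v_2=u_2v_1$, and so $q$ holds.
\end{proof}

\section{Constructing facewise embeddings}\label{realisation}

Here we prove the converse of Lemma~\ref{necessary} and deduce Theorem~\ref{main}. We start with a
well-known embedding of $K_6$.

\begin{lem}\label{K6}
There is an embedding of $K_6$ in which every cycle is an unknot, one prescribed pair of disjoint
oriented triangles is a Hopf link with linking number $1$, and the other nine pairs are trivial links.
\end{lem}

\begin{proof}
Draw the triangular prism in the plane, and add both diagonals in each of its three quadrilaterals.
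This is a drawing of $K_6$ with three crossings. The only cycle that contains all three crossings is
the hexagon formed by the six diagonals. We choose the crossings so that this hexagon is not
alternating. Then all cycles are unknots.

A triangle does not cross itself, and two disjoint triangles cross each other twice or not at all. So
they form a Hopf link or a trivial link. By Theorem~\ref{nikkuni}, exactly one pair forms a Hopf link.
It remains to relabel the vertices and, if necessary, to reflect.
\end{proof}

\begin{lem}\label{sufficient}
If $\Sigma$ has a solution, then $C(\Sigma)$ has a facewise embedding.
\end{lem}

\begin{proof}
Fix a solution. We choose disjoint balls $\Omega_s$, one for each block $s$. For each quadratic
equation $q$ between blocks $s$ and $s'$, let $\Omega_q$ be a ball that consists of $\Omega_s$,
$\Omega_{s'}$ and a thin tube between them. We choose these tubes disjoint from each other and from
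all other balls $\Omega_{s''}$.

\paragraph{Step 1: the blocks.}
We embed $K_s$ and $\hat K_s$ in two disjoint balls in the interior of $\Omega_s$ by Lemma~\ref{K6}, so
that $\lk(E_s,B_s)=1$. Then we string small disjoint beads on the edge $b_s$. For each variable $x$ of
$s$ other than the unit, we embed $L_x$ as a bead whose value is the value of $x$. For a quadratic
equation $x_1y_2=x_2y_1$, we embed $\theta^q$ as a bead with values $x_1,x_2$ on $b_s$, and $\eta^q$ as
a bead with values $y_1,y_2$ on $b_{s'}$.

Now all edges except for the joining edges are embedded, and all tested equations are true. The cycle
$B_s$ forms a necklace together with these beads and the triangle $E_s$, which counts as a bead of
value $1$.

\paragraph{Step 2: the tests.}
Let $(F,T,L,T')$ be a ring of a test in a block $s$. The lenses of the chain $F$ form a necklace with
string $L$. The triangles $T$ and $T'$ form a necklace with string $T'$. These two necklaces are split
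from each other. Since the tested equation is true, the values of the positive lenses of $F$ and the
values of its negative lenses have the same sum $n$. So in the standard embedding each of the two
paths of $F$ is twisted by $n$ in total.

We modify the standard embedding by twisting the joining edge from $T'$ to $F$ by $-n$ around $I_3$,
along a further arc across $\Delta$. Then in every round the twists in $\Delta$ either come undone or
sum to zero. By Observation~\ref{twists}, all 16 rounds are unknots. We add the joining edges of this
ring in $\Omega_s$ by Lemma~\ref{join}.

\paragraph{Step 3: the multipliers.}
By Lemma~\ref{join}, we can add the joining edges of each ring $R_q$ in $\Omega_q$ so that $R_q$ is
isotopic to its standard embedding. The whole 1-skeleton is now embedded. By
Observation~\ref{three_corners}, the only faces that may still be knotted are the six faces
$\gamma_{ij}=\gamma(i,j,1,1)$ with $i\neq j$ in each ring $R_q$.

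\paragraph{Step 4: unknotting the remaining faces.}
We treat the quadratic equations $q$ one after another. Let $s$ and $s'$ be the blocks of $q$. We
shall apply Lemma~\ref{unknot} only to sets $X$ that contain $b_s$, $b_{s'}$ and an edge of $\theta^q$
or $\eta^q$.

The only faces that can contain such a set are the six faces $\gamma_{ij}$ of $R_q$. Indeed, a face of
a block or of a test does not contain both $b_s$ and $b_{s'}$, and a face of another multiplier has no
edge in $\theta^q$ or $\eta^q$. So all other faces keep their knot types. Similarly, the linking
numbers of the lenses of a theta with the string that carries it stay the same. This holds for the
thetas of every multiplier, since each such link misses $b_s$ or $b_{s'}$.

We take the six faces in the order
\[
\gamma_{01},\quad\gamma_{21},\quad\gamma_{20},\quad\gamma_{10},\quad\gamma_{12},\quad\gamma_{02}.
\]
Each of the first five contains an edge of $\theta^q$ or $\eta^q$ that lies in no earlier one. We
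unknot it by Lemma~\ref{unknot}, where $X$ consists of this edge, $b_s$ and $b_{s'}$. The earlier faces
remain unknotted.

At this point all faces of $R_q$ other than $\gamma_{02}$ are unknots. So Lemma~\ref{hexagon} gives
\[
-a_2(\gamma_{02})=x_1y_2-x_2y_1=0.
\]
Hence we may apply Lemma~\ref{unknot} to $\gamma_{02}$ with a set $X$ of four edges. We take $b_s$,
$b_{s'}$ and the edges of $\gamma_{02}$ in $\theta^q$ and in $\eta^q$. No other face contains these
four edges. Thus afterwards all faces of $R_q$ are unknots.

When all quadratic equations have been treated, every face of $C(\Sigma)$ is an unknot.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{blocks}, \ref{necessary} and \ref{sufficient}, no algorithm decides whether $C(\Sigma)$
has a facewise embedding.

To make the complex simply connected, we add the cone over its 1-skeleton. That is, we add a new
vertex adjacent to all old vertices, and for each old edge we add the triangle that it forms with the
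new vertex as a face. A facewise embedding of the larger complex restricts to one of $C(\Sigma)$.
Conversely, given a facewise embedding of $C(\Sigma)$, we embed the new edges arbitrarily. Then we
unknot the new triangles one by one using Lemma~\ref{unknot}. This does not disturb any other face,
since no other face contains all three edges of the triangle.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{no_kuratowski}]
The diagrams of a graph can be listed in the order of their crossing numbers, and there are finitely
many for each number. For each diagram, Haken's algorithm \cite{Hak} decides whether all faces are
unknotted. So the complexes with a facewise embedding are recursively enumerable. If the other
complexes were recursively enumerable too, or if there were a computable bound on the number of
crossings, then we would obtain an algorithm contradicting Theorem~\ref{main}. An effectively listed
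family of obstructions with a decidable containment relation would enumerate the complexes without a
facewise embedding.
\end{proof}

\section{Simultaneous embeddings}\label{sec_sim}

To prove Theorem~\ref{simultaneous}, we shall group the faces of $C(\Sigma)$ into a bounded number of
classes, each of which can be embedded as a whole. For this we show that the construction in the last
section can be kept local.

The \emph{pieces} of $\Sigma$ are its blocks and its quadratic equations. A block involves itself, and
a quadratic equation involves its two blocks. Two pieces are \emph{neighbours} if they involve a common
block. Each piece has at most 14 neighbours. We measure distances between pieces in the graph defined
by this relation.

Every face of $C(\Sigma)$ \emph{belongs} to a piece. The faces of $K_s$, of $\hat K_s$ and of the tests
in $s$ belong to the block $s$. The faces of $R_q$ belong to $q$. The number of faces that belong to a
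piece is bounded by an absolute constant. Let $G_p$ be the union of the faces that belong to the piece
$p$. If two distinct pieces $p$ and $p'$ are not neighbours, then $G_p$ and $G_{p'}$ are disjoint, and
so are the balls $\Omega_p$ and $\Omega_{p'}$ from the proof of Lemma~\ref{sufficient}.

\begin{lem}\label{local}
If $\Sigma$ has a solution, then $C(\Sigma)$ has a facewise embedding with the following property.
There are balls $\Omega_p'$ containing the graphs $G_p$ such that $\Omega'_p$ and $\Omega'_{p'}$ are
disjoint whenever $p$ and $p'$ have distance at least 28.
\end{lem}

\begin{proof}
We follow the proof of Lemma~\ref{sufficient}. After Step~3, each graph $G_p$ lies in the interior of
the ball $\Omega'_p=\Omega_p$. A quadratic equation has at most 12 quadratic equations as neighbours.
So we can carry out Step~4 in 13 phases such that no two neighbours are treated in the same phase. We
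update the balls as we go. We claim that after $r$ phases, $\Omega'_p$ is contained in the union of the
original balls of the pieces at distance at most $r$ from $p$.

When we treat $q$, we apply Lemma~\ref{unknot} in the current ball $\Omega'_q$. So $G_q$ stays in the
interior of that ball. If $p$ is not a neighbour of $q$, then $G_p$ is not moved, and we keep
$\Omega'_p$. If $p$ is a neighbour of $q$, then $G_p$ contains none of the sets $X$ used for $q$ as a
subset. Hence $G_p$ is moved by an isotopy supported in $\Omega'_q$. We replace $\Omega'_p$ by its
image under this isotopy, which is a ball contained in $\Omega'_p\cup\Omega'_q$.

The ball $\Omega'_q$ does not change during the phase of $q$, because no neighbour of $q$ is treated
in that phase. So the claim follows by induction. The lemma is the case $r=13$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simultaneous}]
We colour the faces of $C(\Sigma)$ so that any two faces of the same colour belong to pieces at
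distance at least 28. Each piece has boundedly many neighbours and boundedly many faces. So a greedy
colouring uses at most $k$ colours, where $k$ does not depend on $\Sigma$.

We subdivide the edges to make the 1-skeleton a simple graph, and fill each face by a cone with a new
apex. This gives a simplicial complex $C$. Let $C_i$ be the union of the filled faces of colour $i$.
It is a disjoint union of discs. By Lemma~\ref{blocks}, it suffices to show that $C_1,\dots,C_k$ have
a simultaneous embedding if and only if $\Sigma$ has a solution.

If $\Sigma$ has a solution, we take the embedding of the 1-skeleton of $C(\Sigma)$ given by
Lemma~\ref{local}. The faces of colour $i$ are unknots in pairwise disjoint balls. So they bound
pairwise disjoint discs, and these give an embedding of $C_i$. Together these embeddings form a
simultaneous embedding.

Conversely, a simultaneous embedding maps every face of $C(\Sigma)$ injectively onto an unknot. A
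sufficiently small generic perturbation makes the map injective on the 1-skeleton of $C(\Sigma)$ and
preserves these knot types. So $C(\Sigma)$ has a facewise embedding, and $\Sigma$ has a solution by
Lemma~\ref{necessary}.
\end{proof}

\section{Open questions}

The number $k$ given by our proof is large, and we have not tried to reduce it.

\begin{oque}
Is simultaneous embeddability in $\Sthree$ decidable for two simplicial complexes?
\end{oque}

In our embeddings the discs that fill the faces cross other edges. Forbidding this gives a problem
that lies between facewise embeddability and embeddability.

\begin{oque}
Is it decidable whether the 1-skeleton of a complex has an embedding in which every face bounds a disc
whose interior avoids the 1-skeleton?
\end{oque}

Our results do not settle two older problems. The first is to give an explicit algorithm for knotless
embeddability of graphs. By Theorem~\ref{main}, no such algorithm can extend to arbitrary lists of
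cycles. The second, raised in \cite{MSTW}, is to decide embeddability of a single 2-complex in a given
3-manifold other than $\Sthree$. Our method does not apply to it, since we rely on imposing several
conditions on the same edges independently of each other.

\begin{thebibliography}{99}

\bibitem{Car1}
J.~Carmesin. Embedding simply connected 2-complexes in 3-space I. A Kuratowski-type characterisation.
arXiv:1709.04642.

\bibitem{Car2}
J.~Carmesin. Embedding simply connected 2-complexes in 3-space II. Rotation systems. arXiv:1709.04643.

\bibitem{CG}
J.~H. Conway and C.~McA. Gordon. Knots and links in spatial graphs. \emph{J. Graph Theory} 7 (1983),
445--453.

\bibitem{dMRST}
A.~de Mesmay, Y.~Rieck, E.~Sedgwick and M.~Tancer. Embeddability in $\mathbb{R}^3$ is NP-hard.
\emph{J. ACM} 67 (2020).

\bibitem{FL}
M.~R. Fellows and M.~A. Langston. Nonconstructive tools for proving polynomial-time decidability.
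\emph{J. ACM} 35 (1988), 727--739.

\bibitem{FWZ}
M.~Filakovsk\'y, U.~Wagner and S.~Zhechev. Embeddability of simplicial complexes is undecidable. In
\emph{Proceedings of SODA 2020}, 767--785.

\bibitem{Foi}
J.~Foisy. Intrinsically knotted graphs. \emph{J. Graph Theory} 39 (2002), 178--187.

\bibitem{Hab}
K.~Habiro. Claspers and finite type invariants of links. \emph{Geom. Topol.} 4 (2000), 1--83.

\bibitem{Hak}
W.~Haken. Theorie der Normalfl\"achen. \emph{Acta Math.} 105 (1961), 245--375.

\bibitem{KS}
R.~Karasev and A.~Skopenkov. Some `converses' to intrinsic linking theorems. arXiv:2008.02523.

\bibitem{Mat}
Yu.~V. Matiyasevich. Enumerable sets are Diophantine. \emph{Soviet Math. Dokl.} 11 (1970), 354--358.

\bibitem{MSTW}
J.~Matou\v{s}ek, E.~Sedgwick, M.~Tancer and U.~Wagner. Embeddability in the 3-sphere is decidable.
\emph{J. ACM} 65 (2018).

\bibitem{MTW}
J.~Matou\v{s}ek, M.~Tancer and U.~Wagner. Hardness of embedding simplicial complexes in
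$\mathbb{R}^d$. \emph{J. Eur. Math. Soc.} 13 (2011), 259--295.

\bibitem{MN}
J.~Miller and R.~Naimi. An algorithm for detecting intrinsically knotted graphs. \emph{Exp. Math.} 23
(2014), 6--12.

\bibitem{MuN}
H.~Murakami and Y.~Nakanishi. On a certain move generating link-homology. \emph{Math. Ann.} 284
(1989), 75--89.

\bibitem{Nik}
R.~Nikkuni. A refinement of the Conway--Gordon theorems. \emph{Topology Appl.} 156 (2009), 2782--2794.

\bibitem{PV}
M.~Polyak and O.~Viro. On the Casson knot invariant. \emph{J. Knot Theory Ramifications} 10 (2001),
711--738.

\bibitem{RS13}
N.~Robertson and P.~D. Seymour. Graph minors XIII. The disjoint paths problem. \emph{J. Combin. Theory
Ser. B} 63 (1995), 65--110.

\bibitem{RS20}
N.~Robertson and P.~D. Seymour. Graph minors XX. Wagner's conjecture. \emph{J. Combin. Theory Ser. B}
92 (2004), 325--357.

\bibitem{Sko}
A.~Skopenkov. Extendability of simplicial maps is undecidable. arXiv:2008.00492.

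\bibitem{TY}
K.~Taniyama and A.~Yasuhara. Realization of knots and links in a spatial graph diagram.
\emph{Topology Appl.} 112 (2001), 87--109.

\end{thebibliography}

\end{document}
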